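\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\left\langle #1,\,#2\right\rangle}

\title{A supermartingale proof of the survival threshold for branching Brownian motion in a self-generated resource environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Brownian particles that reproduce by consuming a resource and leave new resource where they die. Let~$\theta$ be the mean number of births obtained from one fully consumed corpse. G{\l}uchowski and Menz proved that extinction is certain for~$\theta\leq1$ and that, for finite-range kernels bounded below near the origin, survival is possible for every~$\theta>1$. We give a short proof of their theorem under the same hypotheses. Their block argument is replaced by one explicit supermartingale, built from a weighted total mass in which the resource in each small cube is counted only up to a fixed level.
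\end{abstract}

\section{Introduction}

In classical branching Brownian motion, different families evolve independently, and survival is a question about a Galton--Watson process. Independence is lost when the particles compete. For locally regulated populations, survival is commonly proved by showing that a well-populated region gives rise to others and then comparing with oriented percolation~\cite{Etheridge,BD}. G{\l}uchowski and Menz~\cite{GM} recently introduced a model in which the object of competition is explicit. It is a resource that the particles need in order to reproduce, and whose only source is their own dead bodies.

The model has a birth coefficient~$\beta$, a consumption coefficient~$c$ and a corpse mass~$m$. A fully consumed corpse yields~$\theta=\beta m/c$ births on average. Although some corpses are abandoned before they are used up, the main theorem of~\cite{GM} states that the survival threshold is exactly~$\theta=1$. The extinction half follows from a mass balance. The survival half is proved there by a block argument. Large deviation estimates for labeled particles and corpses give growth over a short time, a reserve of particles keeps the density high while this estimate is iterated, and a covering argument produces a ball in which the population has doubled.

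We prove the same theorem, Theorem~\ref{thm:main} below, with a single drift computation in place of these steps. For~$\theta>1$ the total mass of particles and resource has positive drift. This does not yet give survival, because the mass could all end up as abandoned resource. We therefore cut space into small cubes, count the resource in each cube only up to a level~$L$, and apply a slowly varying integrable weight. The resource then contributes at most a constant to the mass. The drift remains positive: a corpse can go uncounted only in a cube that is already rich in resource, and there the births are frequent enough to compensate. Hence a mass that starts high is unlikely ever to fall to the level of an extinct state.

The only earlier proof we know is that of~\cite{GM}. We reproduce its short extinction argument, and our last step is a variant of its entrance lemma. Bounding a hitting probability by a nonnegative supermartingale is the classical Foster--Lyapunov method; see~\cite{MPW}. Swart~\cite{Swart} bounds the survival probability of the contact process through the transformation~$h\mapsto1-e^{-\eps h}$ of a harmonic function, and~\cite{CS} uses this device for additive particle systems. We exponentiate our mass for the same purpose. Summable weights that vary slowly relative to the interaction are also standard; see for instance~\cite{LS}. The new ingredient is the truncation of the resource. The proof uses only It\^o's formula and basic martingale theory.

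\section{The model}\label{sec:model}

We recall the process of~\cite{GM}. Let~$d\geq1$. A state is a pair~$(\eta,\mu)$ of finite measures on~$\R^d$: a counting measure~$\eta$ of particles and a nonnegative Borel measure~$\mu$ of resource. We write~$|\nu|=\nu(\R^d)$ and~$\ip{\nu}{g}=\int g\,d\nu$. The kernel~$K\colon\R^d\to[0,\infty)$ is Borel, bounded, symmetric and not identically zero, and~$(K*\nu)(x)=\int K(x-y)\,\nu(dy)$. Given~$\beta,\delta,c,m,\sigma>0$, the state evolves as follows.

\paragraph{Diffusion.}
The particles perform independent Brownian motions with generator~$\frac{\sigma^2}{2}\Delta$, while the resource stays in place.

\paragraph{Births.}
At rate~$\beta(K*\mu)(x)$, a particle at~$x$ adds a new particle at~$x$.

\paragraph{Resource consumption.}
Between deaths,~$\partial_t\mu_t=-c\,(K*\eta_t)\,\mu_t$.

\paragraph{Deaths.}
At rate~$\delta$, a particle at~$x$ is removed and~$m\delta_x$ is added to~$\mu$.

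\medskip
Take~$1/\delta$,~$\sigma/\sqrt\delta$ and~$m$ as the units of time, length and resource. This replaces~$K$ by~$\frac c\delta K(\frac{\sigma}{\sqrt\delta}\,\cdot)$ and gives
\[
\delta=c=m=\sigma=1,\qquad \beta=\theta,
\]
where~$\theta$ is the original value of~$\beta m/c$. The hypotheses and conclusions of Theorem~\ref{thm:main} are invariant under this change, so we use these units throughout.

We call births and deaths \emph{jumps}. The process is constructed one jump at a time, as in~\cite{FM,GM}. Starting from~$(\eta,\mu)$, let~$\bar\eta_t$ consist of~$|\eta|$ independent Brownian motions started at the atoms of~$\eta$, and let
\begin{equation}\label{eq:free}
\bar\mu_t(dy)=\exp\Big\{-\int_0^t(K*\bar\eta_s)(y)\,ds\Big\}\,\mu(dy).
\end{equation}
The process follows~$(\bar\eta_t,\bar\mu_t)$ until its first jump and then restarts from the new state. Given the Brownian paths, that jump occurs at rate
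\begin{equation}\label{eq:rate}
q_t=|\eta|+\theta\ip{\bar\eta_t}{K*\bar\mu_t}\leq|\eta|\big(1+\theta\|K\|_\infty|\mu|\big),
\end{equation}
where the two summands of~$q_t$ account for deaths and births. Jumps do not accumulate (Remark~\ref{rem:explosion}), so this defines a Markov process for all times. Its law is denoted by~$\pP_{\eta,\mu}$.

\section{Main result}\label{sec:main}

The extinction time is~$\tau_0=\inf\{t\geq0:\eta_t=0\}$. No particle can appear after~$\tau_0$.

\begin{theorem}[G{\l}uchowski and Menz~\cite{GM}]\label{thm:main}
Let~$(\eta,\mu)$ be any state.
\begin{enumerate}
\item[(i)] If~$\theta\leq1$, then~$\pP_{\eta,\mu}(\tau_0<\infty)=1$.
\item[(ii)] Let~$\theta>1$, and assume that there are~$0<r\leq R$ and~$k_0>0$ such that~$K(x)\geq k_0$ for~$|x|\leq r$ and~$K(x)=0$ for~$|x|>R$. Then~$\pP_{\eta,\mu}(\tau_0=\infty)>0$ if and only if either~$|\eta|\geq2$, or~$|\eta|=1$ and~$|\mu|>0$.
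\end{enumerate}
\end{theorem}

\section{Extinction for \texorpdfstring{$\theta\leq1$}{theta <= 1}}\label{sec:extinction}

This is the mass balance argument of~\cite{GM}, included for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Consider~$V_t=|\eta_t|+\theta|\mu_t|$. Births raise~$V$ by~$1$ at rate~$\theta\ip{\eta_t}{K*\mu_t}$. Consumption lowers it at speed~$\theta\ip{\mu_t}{K*\eta_t}$, which is the same quantity because~$K$ is symmetric. Deaths change it by~$\theta-1$ at rate~$|\eta_t|$. Therefore
\begin{equation}\label{eq:balance}
V_t-(\theta-1)\int_0^t|\eta_s|\,ds\quad\text{is a local martingale.}
\end{equation}
For~$\theta\leq1$ the nonnegative process~$V$ is thus a supermartingale and has a finite limit almost surely. It can then have only finitely many jumps of size~$1$, so the number of births is finite. As every particle has a finite lifetime,~$\tau_0<\infty$ almost surely.
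\end{proof}

\begin{remark}\label{rem:explosion}
The same balance rules out explosion for every~$\theta>0$. It is valid up to the~$n$th jump time~$T_n$, and shows that~$e^{-\theta t}V_t$ stopped at~$T_n$ is a nonnegative supermartingale. By the maximal inequality,~$e^{-\theta t}V_t$ is almost surely bounded on~$[0,\sup_nT_n)$. The total jump rate is at most~$V_t+\|K\|_\infty V_t^2$, so~$\sup_nT_n=\infty$ almost surely.
\end{remark}

\section{Survival for \texorpdfstring{$\theta>1$}{theta > 1}}\label{sec:survival}

We work under the hypotheses of Theorem~\ref{thm:main}(ii), in three steps. First we define the truncated mass. Then we show that its negative exponential is a supermartingale, so that a large colony is likely to survive. Finally we check that a large colony can be reached from the initial states in the theorem.

\subsection{The truncated mass}

Set
\[
\gamma=\frac{\theta-1}{3},\qquad a=1+\gamma,\qquad L=1+\frac{a}{\gamma k_0}.
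\]
A unit of resource will be given the value~$a$. This exceeds the value~$1$ of the particle that leaves it behind, and falls short, by~$2\gamma$, of the~$\theta$ births it can produce.

Partition~$\R^d$ into half-open cubes of side~$r/\sqrt d$, and let~$Q_x$ be the cube containing~$x$. For a resource measure~$\mu$, write
\[
b(x)=(K*\mu)(x),\qquad \chi(x)=\ind\{\mu(Q_x)\leq L-1\}.
\]
Thus~$\chi(x)=1$ means that a corpse at~$x$ would fit below the level~$L$. The cubes have diameter~$r$, so~$b(x)\geq k_0\,\mu(Q_x)$. In particular~$\gamma b(x)\geq a$ wherever~$\chi(x)=0$, and hence
\begin{equation}\label{eq:key}
a\chi+\gamma b\geq a\qquad\text{on }\R^d,\text{ for every }\mu.
\end{equation}

For~$\eps\in(0,1]$, to be chosen below, our weight is
\[
\varphi=\eps e^{-\rho},\qquad \rho(x)=\sqrt{1+\eps^2|x|^2}.
\]
Since~$|\nabla\rho|\leq\eps$ and~$\Delta\rho\leq d\eps^2$, we have
\begin{equation}\label{eq:weight}
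0<\varphi\leq\eps,\qquad
|\nabla\varphi|\leq\eps\varphi,\qquad
-\Delta\varphi\leq d\eps^2\varphi,\qquad
\varphi(y)\leq e^{\eps|x-y|}\varphi(x).
\end{equation}
Put~$\varphi_Q=\inf_Q\varphi$, so that~$e^{-\eps r}\varphi(x)\leq\varphi_{Q_x}\leq\varphi(x)$. The \emph{truncated mass} of the state~$(\eta,\mu)$ is~$\ip{\eta}{\varphi}+G(\mu)$, where
\[
G(\mu)=a\sum_Q\varphi_Q\min\{\mu(Q),L\}.
\]
Because~$\varphi$ is integrable, the resource term is bounded uniformly in~$\mu$:
\begin{equation}\label{eq:M}
0\leq G(\mu)\leq M:=aL\sum_Q\varphi_Q<\infty.
\end{equation}

\subsection{Survival of a large colony}

\begin{lemma}\label{lem:super}
There is~$\eps\in(0,1]$, depending only on~$d$,~$\theta$ and~$R$, such that
\[
Z_t=\exp\big\{-\ip{\eta_t}{\varphi}-G(\mu_t)\big\}
\]
is a supermartingale for every initial state.
\end{lemma}

\begin{proof}
We begin with the behavior of~$G(\mu_t)$ between jumps. If no jump occurs in~$(s,t]$, then~$\mu_t\leq\mu_s$. The function~$\min\{\,\cdot\,,L\}$ is nondecreasing and $1$-Lipschitz, so
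\begin{equation}\label{eq:con}
\begin{aligned}
0\leq G(\mu_s)-G(\mu_t)
\leq a\ip{\mu_s-\mu_t}{\varphi}
&=a\int_s^t\!\iint\varphi(y)K(y-x)\,\eta_u(dx)\,\mu_u(dy)\,du\\
&\leq ae^{\eps R}\int_s^t\ip{\eta_u}{\varphi\,(K*\mu_u)}du.
\end{aligned}
\end{equation}
The last step uses the symmetry of~$K$ and the bound~$\varphi(y)\leq e^{\eps R}\varphi(x)$, valid whenever~$K(y-x)\neq0$. In particular,~$G(\mu_t)$ is absolutely continuous between jumps.

By It\^o's formula and compensation of the jumps,~$Z$ is a local martingale plus the time integral of
\[
Z_t\,\big(D_{\rm diff}+D_{\rm birth}+D_{\rm con}+D_{\rm death}\big),
\]
with one term for each mechanism. We identify and bound the four terms, writing~$(\eta,\mu)$ for~$(\eta_t,\mu_t)$. We use~\eqref{eq:weight} and the inequality~$e^v-1\leq v+v^2$, which holds for all~$v\leq1$. For diffusion, births and consumption,
\begin{align*}
D_{\rm diff}&=\tfrac12\ip{\eta}{|\nabla\varphi|^2-\Delta\varphi}\leq d\eps^2\ip{\eta}{\varphi},\\
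D_{\rm birth}&=\theta\ip{\eta}{(e^{-\varphi}-1)\,b}\leq-\theta(1-\eps)\ip{\eta}{\varphi b},\\
D_{\rm con}&=-\tfrac{d}{dt}G(\mu_t)\leq ae^{\eps R}\ip{\eta}{\varphi b},
\end{align*}
where the last line holds for almost every~$t$ by~\eqref{eq:con}. A death at~$x$ lowers~$\ip{\eta}{\varphi}$ by~$\varphi(x)$ and raises~$G$ by at least~$a\varphi_{Q_x}\chi(x)$. It therefore multiplies~$Z$ by at most~$e^{v(x)}$, where~$v=(1-ae^{-\eps r}\chi)\varphi$. As~$v\leq1$ and~$v^2\leq a^2\eps\varphi$,
\[
D_{\rm death}\leq\ip{\eta}{e^{v}-1}\leq\ip{\eta}{\big(1-ae^{-\eps r}\chi+a^2\eps\big)\varphi}.
\]

Add the four bounds and recall that~$\theta-a=2\gamma$ and~$r\leq R$. With a constant~$C>0$ that depends only on~$d$,~$\theta$ and~$R$, we obtain
\[
D_{\rm diff}+D_{\rm birth}+D_{\rm con}+D_{\rm death}
\leq\ip{\eta}{\big[1-a\chi-2\gamma b+C\eps(1+b)\big]\varphi}.
\]
By~\eqref{eq:key},
\[
1-a\chi-2\gamma b\leq1-a-\gamma b=-\gamma(1+b).
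\]
So the drift is nonpositive for~$\eps=\min\{1,\gamma/C\}$. Then~$Z$ is a bounded local supermartingale, and hence a supermartingale.
\end{proof}

We fix this value of~$\eps$, and write~$B$ for the unit ball centered at the origin.

\begin{proposition}\label{prop:large}
For every state~$(\eta,\mu)$,
\[
\pP_{\eta,\mu}(\tau_0<\infty)\leq e^{M-\ip{\eta}{\varphi}}.
\]
In particular, there is~$H\in\N$ such that~$\pP_{\eta,\mu}(\tau_0=\infty)\geq\frac12$ whenever~$\eta(B)\geq H$.
\end{proposition}

\begin{proof}
On~$\{\tau_0\leq t\}$ we have~$\eta_t=0$, and so~$Z_t\geq e^{-M}$ by~\eqref{eq:M}. Lemma~\ref{lem:super} gives
\[
e^{-M}\,\pP_{\eta,\mu}(\tau_0\leq t)\leq\E_{\eta,\mu}[Z_t]\leq Z_0\leq e^{-\ip{\eta}{\varphi}}.
\]
Let~$t\to\infty$. For the second claim, take any integer~$H\geq(M+1)/\inf_B\varphi$.
\end{proof}

\subsection{Entrance lemma and proof of Theorem~\ref{thm:main}(ii)}

To reach a state covered by Proposition~\ref{prop:large}, it is enough to control one jump at a time.

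\begin{lemma}\label{lem:entrance}
Let~$\eta\neq0$. The following statements hold under~$\pP_{\eta,\mu}$.
\begin{enumerate}
\item[(a)] With positive probability, no jump occurs in~$[0,1]$ and all particles lie in~$B$ at time~$1$.
\item[(b)] If~$\mu\neq0$, then with positive probability the first jump is a birth and leads to a state with nonzero resource.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the construction of Section~\ref{sec:model}. For~(a), the Brownian paths all lie in~$B$ at time~$1$ with positive probability. Given the paths, the probability of no jump in~$[0,1]$ is~$\exp\{-\int_0^1q_s\,ds\}$, which is positive by~\eqref{eq:rate}.

For~(b), choose an open ball~$U$ of diameter~$r$ with~$\mu(U)>0$. By~\eqref{eq:free},~$\bar\mu_t(U)>0$ for all~$t$, so the resource is nonzero at the first jump. Given the paths, that jump is a birth with probability
\[
\int_0^\infty\theta\ip{\bar\eta_t}{K*\bar\mu_t}\exp\Big\{-\int_0^tq_s\,ds\Big\}\,dt.
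\]
We have~$\ip{\bar\eta_t}{K*\bar\mu_t}\geq k_0\,\bar\eta_t(U)\,\bar\mu_t(U)$. The integral is therefore positive whenever one of the continuous paths visits the open set~$U$, and this has positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Call a state \emph{viable} if~$\pP_{\eta,\mu}(\tau_0=\infty)>0$, and let~$H$ be as in Proposition~\ref{prop:large}. By that proposition, Lemma~\ref{lem:entrance}(a) and the Markov property at time~$1$, every state with at least~$H$ particles is viable.

Let~$n\geq1$, and suppose that all states with~$n+1$ particles and nonzero resource are viable. Restarting the process at its first jump and using Lemma~\ref{lem:entrance}(b), we find that the same is true with~$n$ particles. Downward induction from~$H$ shows that every state with~$\eta\neq0$ and~$\mu\neq0$ is viable.

If~$\eta\neq0$ and~$\mu=0$, the first jump is almost surely a death, and it leaves~$|\eta|-1$ particles and one unit of resource. States without particles are not viable, so~$(\eta,0)$ is viable exactly when~$|\eta|\geq2$. This covers all cases.
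\end{proof}

\end{document}
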